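\documentclass{article}
\usepackage{amssymb, amsthm, amsmath, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{The Number of Moduli of Conjugacy Limits of the Diagonal Subgroup in $SL_n(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Up to conjugacy, the limits of the diagonal subgroup of $SL_n(\R)$ depend on at least $\frac{63}{148}n^2-O(n)$ and at most $\frac{249}{520}n^2+O(n^{5/3})$ parameters. This narrows Leitner's range $[\frac18,1]$ for the coefficient of $n^2$ to $[0.425,0.479]$. We also give improved explicit bounds for every $n\geq 6$.
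\end{abstract}

A \emph{conjugacy limit} of the positive diagonal group $C\leq SL_n(\R)$ is a limit of conjugates of $C$ in the Chabauty topology. Write $\widehat{Red}(n)$ for the space of these limits, and $Red(n)$ for its quotient by conjugacy. Passing to Lie algebras makes $\widehat{Red}(n)$ a semi-algebraic subset of a Grassmannian. We let $\dim Red(n)$ be the dimension of a semi-algebraic set of representatives of the conjugacy classes. Equivalently,
$$\dim Red(n)=\max_r\big(\dim\widehat{Red}(n)_r-r\big),$$
where $\widehat{Red}(n)_r$ is the union of the classes of dimension $r$.

Haettel \cite{Haettel} described the limits for $n=3,4$. Over $\C$, Iliev and Manivel \cite{IM} observed that there are finitely many classes when $n\leq5$, and asked what happens for $n\geq6$. The complex limits correspond to certain tensors of minimal border rank \cite{LM}, which are classified for $n\leq5$ in \cite{JJ}. For the $p$-adic problem, see \cite{CLV}. The best earlier estimate we know for general $n$ is due to Leitner \cite{Leitner}:
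$$\frac{n^2-8n+12}{8}\leq\dim Red(n)\leq n^2-n\qquad(n\geq7),$$
where the upper bound comes from \cite{IM}. (That paper speaks of covering dimension, but its proofs count parameters as above. The two notions differ on the non-Hausdorff space $Red(n)$, whose covering dimension we compute in Section \ref{seccov}.) Our main result improves both leading coefficients.

\begin{theorem}\label{main}
As $n\to\infty$,
$$\frac{63}{148}\,n^2-O(n)\ \leq\ \dim Red(n)\ \leq\ \frac{249}{520}\,n^2+O(n^{5/3}).$$
\end{theorem}

The constants are $0.4256\ldots$ and $0.4788\ldots$; we do not determine the exact one. A theorem of Vinberg \cite{Vinberg} bounds the number of moduli by $\binom{n-1}{2}$ in any equivariant compactification of the space of complex Cartan subalgebras, and by Akhiezer \cite{Akhiezer} some compactification attains this bound. Theorem \ref{main} shows that the conjugacy limits fall short of it by a positive proportion. Simpler arguments give bounds without error terms.

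\begin{theorem}\label{alln}
If $n\geq6$, then $\big\lfloor\frac{(n-2)^2}{4}\big\rfloor\leq\dim Red(n)\leq\binom{n-1}{2}$.
\end{theorem}

For the lower bounds we attach a limit group to a flag in $\R^n$, and show that the group remembers the flag up to $O(n)$ parameters. For the upper bound in Theorem \ref{main} we control the number of moduli by the unipotent radical of the stabilizer of a tensor. All implied constants are absolute.

\section{Conjugacy Limit Groups Built from Flags}

The exponential map is a homeomorphism from the closed set of real traceless matrices with real eigenvalues onto the closed set of elements of $SL_n(\R)$ with positive eigenvalues. So a sequence $\exp\fa_j$ of conjugates of $C$ converges exactly when the subspaces $\fa_j$ converge, and the limit is $\exp(\lim\fa_j)$. We identify each limit group with its Lie algebra.

Unless stated otherwise we work over $\C$, and \emph{general} means in a nonempty Zariski open set. Let $E_{ij}$ be the elementary matrices, let $\fd$ be the algebra of diagonal matrices, and put $\fc=\fd\cap\mathfrak{sl}_n$. Let $X$ be the Zariski closure of the set of conjugates of $\fc$ in the Grassmannian. It is irreducible of dimension $n^2-n$, and its points are abelian subalgebras. For a closed irreducible $GL_n$-invariant subvariety $Y\subset X$, let $\mu(Y)$ be the least codimension of an orbit in $Y$. The real and complex orbits of a real point have the same dimension over their respective fields, so
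\begin{equation}\label{realcx}
\dim Red(n)\leq\max_Y\mu(Y).
\end{equation}

\begin{defn}
A \emph{diagram} is a set $\lambda$ of at most $n-1$ positions of an $n\times n$ matrix which is closed under moving down and moving left. It consists of the lowest $\lambda_j$ positions of column $j$, where $\lambda_1\geq\lambda_2\geq\cdots$. We write $\lambda=(\lambda_1,\lambda_2,\dots)$, and let $\fa_\lambda$ be the span of the $E_{ij}$ with $(i,j)\in\lambda$.
\end{defn}

The next lemma amounts to saying that $\fa_\lambda\in X$ when $|\lambda|=n-1$, which is known from \cite{LM} and \cite{Saito}. We include a short proof.

\begin{lem}\label{diagram}
Let $\lambda$ be a diagram. For general $g\in GL_n$, taking the entries in $\lambda$ maps $g^{-1}\fc g$ onto $\C^\lambda$.
\end{lem}

\begin{proof}
The condition is open, so one $g$ suffices. We may assume $|\lambda|=n-1$. Let $\lambda$ occupy $p$ rows and $q$ columns, and work in the lower left $p\times q$ block. For each position of $\lambda$, form the matrix with a $1$ in that position and zeros elsewhere, except that if the position is the highest of $\lambda$ in its column, we also put $1$ in every position above it. This gives rank one matrices $R_1,\dots,R_{n-1}$. Their sum has all entries $1$, so $R_n=-\sum_{i<n}R_i$ has rank one too.

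Choose a $p\times n$ matrix $A$ and an $n\times q$ matrix $A'$ so that $R_i$ is column $i$ of $A$ times row $i$ of $A'$. Then $AA'=0$, and $A\fc A'=A\fd A'$ maps onto $\C^\lambda$. Since $\lambda$ contains a full row and a full column of the block, $A$ has rank $p$ and $A'$ has rank $q$. Hence there is a $g$ with first $q$ columns $A'$ such that the last $p$ rows of $g^{-1}$ are $A$.
\end{proof}

\begin{defn}\label{defa}
Fix integer weights $\omega_1\leq\dots\leq\omega_n$, and put $D_t=\mathrm{diag}(t^{\omega_1},\dots,t^{\omega_n})$. For $g\in GL_n$ set
$$\fa(g)=\lim_{t\to\infty}D_t\,g^{-1}\fc g\,D_t^{-1}.$$
For each $s$, take the span of the columns of $g$ whose index $j$ has $\omega_j\leq s$. These subspaces form a flag $F(g)$. Let $\cF$ be the variety of flags of this type.
\end{defn}

Give position $(i,j)$ the weight $\omega_i-\omega_j$. Then $\fa(g)$ is graded. Its part of weight $s$ consists of the weight $s$ components of those elements of $g^{-1}\fc g$ which have no component of higher weight. If $g$ is real, then $\fa(g)\in\widehat{Red}(n)$, since the determinant of $D_tg^{-1}$ can be corrected by a diagonal matrix on the right.

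\begin{lem}\label{count}
Let $M$ be the centralizer of the $D_t$, and let $\Omega\subset GL_n$ be a nonempty Zariski open set with $\Omega M=\Omega$. Suppose that for every $\fa$, the set $\{F(g):g\in\Omega,\ \fa(g)=\fa\}$ has dimension at most $\delta$. Then $\dim Red(n)\geq\dim\cF-\delta$.
\end{lem}

\begin{proof}
Let $\mathcal O$ be a $GL_n$-orbit in $X$. The points of $\mathcal O$ fixed by all $D_t$ form a smooth variety. Its tangent space at $\fa$ is the weight zero part of $\gl_n\cdot\fa$, which is the tangent space of $M\cdot\fa$. So this variety is a finite union of $M$-orbits. For $z\in M$ we have $\fa(gz)=z^{-1}\fa(g)z$ and $F(gz)=F(g)$. Thus the $g\in\Omega$ with $\fa(g)\in\mathcal O$ have their flags in a set of dimension at most $\delta$, and so form a set of dimension at most $n^2-\dim\cF+\delta$.

Send each real $g\in\Omega$ to the representative of the class of $\fa(g)$. This is a semi-algebraic map on a set of dimension $n^2$, with fibers of dimension at most $n^2-\dim\cF+\delta$. Its image has dimension at least $\dim\cF-\delta$.
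\end{proof}

\section{Two Step Flags: Bounds for Every $n\geq6$}

We first use a flag with a single subspace. As in \cite{Leitner}, the invariant that separates the limit groups is a configuration of points in projective space.

\begin{proof}[Proof of Theorem \ref{alln}]
Put $a=\lfloor n/2\rfloor$ and $b=n-a$. Since $a,b\geq3$, we have $(a-1)(b-1)\geq n-2$. Take $a$ weights equal to $0$ and $b$ weights equal to $1$, and let $F$ be the span of the first $a$ columns of $g$. By Lemma \ref{diagram}, for general $F$ the natural map $\pi:\fd\to\mathrm{Hom}(F,\C^n/F)$ is injective on $\fc$. Then $\fa(g)$ is the image of $\pi$, written in the bases given by $g$.

We claim that for general $F$, each $\pi_i=\pi(E_{ii})$ is an isolated point of the rank one locus in $\mathbb P(\fa(g))$. Indeed, $\pi(x)$ is tangent at $\pi_i$ to the cone of rank one maps exactly when
$$x\{u\in F:u_i=0\}\subset F+\C e_i.$$
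Deleting coordinate $i$ turns this into $x'F'\subset F''$. Here $F'\subset F''\subset\C^{n-1}$, with $\dim F'=a-1$ and $\mathrm{codim}\,F''=b-1$. Every such flag arises from some $F$, so we may take it to be general. Apply Lemma \ref{diagram} in size $n-1$, to a diagram of $n-2$ positions inside the $(b-1)\times(a-1)$ corner. It shows that $x'$ is scalar. So $\pi(x)\in\C\pi_i$, which proves the claim.

Thus $\fa(g)$ determines the points $[\pi_1],\dots,[\pi_n]$ up to finitely many choices. The row space of $\pi_i$ is spanned by $(g_{i1},\dots,g_{ia})$. Hence $F$ lies in finitely many orbits of the diagonal torus, and Lemma \ref{count} applies with $\delta=n-1$. It gives
$$\dim Red(n)\geq ab-(n-1)=\lfloor(n-2)^2/4\rfloor.$$

For the upper bound we use Vinberg's theorem \cite{Vinberg}. Let a connected reductive group with Borel subgroup $B$ act on an irreducible variety. Then the least codimension of a $B$-orbit in a closed irreducible invariant subvariety is at most the least codimension of a $B$-orbit in the whole variety. The only diagonal matrices that preserve a general line are the scalars, so a general $B$-orbit in $X$ has dimension $\binom{n+1}{2}-1$. Hence $\mu(Y)\leq n^2-n-\binom{n+1}{2}+1=\binom{n-1}{2}$ for every $Y$. Now apply \eqref{realcx}.
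\end{proof}

\section{Nine Step Flags: The Lower Bound for $\dim Red(n)$}\label{seclower}

A single corner block of a matrix sees only the two ends of a flag. In this section we give three columns special weights, so that the limit also sees six intermediate subspaces.

Put $m=\lfloor(n-1)/74\rfloor$, and assume $m\geq19$. Divide $\{1,\dots,n\}$ into consecutive blocks $B_1,\dots,B_9$ of sizes
$$n-58m,\quad 11m,\quad 11m,\quad 11m,\quad 11m,\quad 6m,\quad 6m,\quad m,\quad m.$$
Give the indices $1,2,3$ the weights $3,5,7$, and give the rest of $B_1$ the weight $9$. For $j\geq2$, give $B_j$ the weight $10+j$. Let $v_1,v_2,v_3$ be the first three columns of $g$, and let $F_j$ be the span of the columns in $B_1\cup\dots\cup B_j$. These data determine $F(g)$. The subspaces $F_1,F_3,F_5,F_7$ have codimensions $58m,36m,14m,2m$. Since $|B_1|>16m$,
\begin{equation}\label{dimF}
\dim\cF\geq\tfrac12\big(74^2-16^2-4\cdot11^2-2\cdot6^2-2\big)m^2=2331m^2=\tfrac{63}{148}n^2-O(n).
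\end{equation}

Throughout this section $\alpha\in\{1,2,3\}$. The positions of weight greater than $10$ are those in column $\alpha$ and the rows below $B_{2\alpha+1}$. The positions of weight $10$ are those in column $\alpha$ and the rows $B_{2\alpha+1}$, together with those in the other columns of $B_1$ and the rows $B_9$. So for $x\in\fd$, the matrix $g^{-1}xg$ has no component of weight greater than $10$ exactly when $x$ lies in
$$K=\{x\in\fd:\ xv_1\in F_3,\ xv_2\in F_5,\ xv_3\in F_7\}.$$

\begin{lem}\label{generic}
For general $g$:
\begin{enumerate}
\item[(a)] $\dim K=n-52m$, which is its least possible value;
\item[(b)] if $x\in\fd$ and $xF_1\subset F_8$, then $x$ is scalar;
\item[(c)] $F_{2\alpha+1}=F_{2\alpha-1}+Kv_\alpha$ for $\alpha=1,2,3$.
\end{enumerate}
\end{lem}

\begin{proof}
Each part follows from Lemma \ref{diagram}. For (a), use the diagram $(36m,14m,2m)$. For (b), use a diagram of $n-1$ positions inside the $m\times(n-58m)$ corner. For (c), use
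$$(58m,14m,2m),\qquad(36m,36m,2m),\qquad(36m,14m,14m).$$
These have $74m$, $74m$ and $64m$ positions, so they are diagrams. The $\alpha$th one shows that, for $x\in K$, the class of $xv_\alpha$ in $F_{2\alpha+1}/F_{2\alpha-1}$ can be prescribed freely.
\end{proof}

Identify $\fd$, $\C^n$ and $(\C^n)^*$ with the space of functions on $\Z/n$, and put $\tau(x,u,w)=\sum_i x(i)u(i)w(i)$. The limit records the restriction of $\tau$ to $K\times F_1\times F_8^\perp$. We must show that this restriction nearly determines the three subspaces, and we do so by a tangent space computation in the manner of Terracini. Let $N(g)$ be the space of triples of linear maps $\phi_1:K\to\C^n$, $\phi_2:F_1\to\C^n$, $\phi_3:F_8^\perp\to\C^n$ such that, for all $x,u,w$ in these subspaces,
\begin{equation}\label{terr}
\tau(\phi_1x,u,w)+\tau(x,\phi_2u,w)+\tau(x,u,\phi_3w)=0.
\end{equation}

\begin{lem}\label{rigid}
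For general $g$, we have $\dim N(g)=O(n)$.
\end{lem}

\begin{proof}
On the open set where $\dim K=n-52m$, the function $\dim N(g)$ is upper semi-continuous. So it suffices to find one example in this set. Its columns will be the characters $\chi_c(j)=e^{2\pi\sqrt{-1}\,cj/n}$, for $c\in\Z/n$. The block $B_j$ receives the characters with $c$ in a set $\Sigma_j$, which we now choose.

Place $28$ disjoint arcs in the circle $\Z/n$, two with $3m$ elements and $26$ with $2m$ elements. Let $27$ of the gaps between them have $9$ elements each. The last gap then has $n-58m-243\geq3m$ elements, and we arrange that it contains $0,-1,-2$.
\begin{itemize}
\item Let $\Sigma_1$ be the union of the gaps, and let $v_\alpha=\chi_{1-\alpha}$.
\item From each long arc take every third element, beginning with the first. One arc gives $\Sigma_8$ and the other gives $\Sigma_9$.
\item From $12$ of the short arcs take every second element, beginning with the first. Divide these equally into $\Sigma_6$ and $\Sigma_7$.
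\item Divide the union of $11$ further short arcs equally into $\Sigma_4$ and $\Sigma_5$.
\item Divide the remaining $22m$ residues equally into $\Sigma_2$ and $\Sigma_3$.
\end{itemize}
Write $\Sigma_{\geq j}=\Sigma_j\cup\dots\cup\Sigma_9$. Then $K$ is spanned by the $\chi_c$ with $c$ outside
$$\Sigma_{\geq4}\cup(\Sigma_{\geq6}+1)\cup(\Sigma_{\geq8}+2).$$
This set is the union of the $25$ arcs used for $\Sigma_4,\dots,\Sigma_9$, and has $52m$ elements. So $\dim K=n-52m$. The spaces $K$, $F_1$, $F_8^\perp$ are spanned by the characters indexed by $I_1,I_2,I_3$, where $I_1$ is the complement of those $25$ arcs, $I_2=\Sigma_1\subset I_1$, and $I_3=-\Sigma_9$.

Put $I_i^\circ=\{c: c-3,c,c+3\in I_i\}$, so that $|I_i\setminus I_i^\circ|=O(1)$. We claim that for $i\neq j$, the sum $I_i^\circ+I_j^\circ$ misses only $O(1)$ residues. The set $I_2^\circ$ is a union of $28$ arcs of length at least $3$, with at most $3m+6$ residues between consecutive arcs. Adding an arithmetic progression with difference $3$ and $m-2$ terms lengthens every arc by $3m-9$, up to a common translation. So the sum misses at most $15\cdot28$ residues. Both $I_3^\circ$ and $I_2^\circ$ contain such a progression, and $I_1^\circ\supset I_2^\circ$. The claim follows.

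Write $\phi_i(\chi_c)=\sum_s f_i^s(c)\chi_{c-s}$ for $c\in I_i$. By orthogonality of characters, \eqref{terr} becomes
$$f_1^s(c_1)+f_2^s(c_2)+f_3^s(c_3)=0\qquad\text{whenever }c_i\in I_i\text{ and }c_1+c_2+c_3=s.$$
Fix $s$ and drop it from the notation. Suppose the $c_i\in I_i^\circ$ have sum $s$. Replacing $(c_i,c_j)$ by $(c_i+3,c_j-3)$ gives
$$f_i(c_i+3)-f_i(c_i)=f_j(c_j)-f_j(c_j-3)\qquad(i\neq j).$$
These six equations force all six differences to agree. Hence the second difference $\Delta f_i(c)=f_i(c+3)-2f_i(c)+f_i(c-3)$ vanishes at $c_i$.

Extend $f_i$ by zero to $\Z/n$. By the claim, $\Delta f_i$ is supported on a set of $O(1)$ residues which depends only on $i$ and $s$. The kernel of $\Delta$ has dimension at most $3$. So each of the $n$ values of $s$ contributes $O(1)$ to $\dim N(g)$.
\end{proof}

\begin{prop}\label{lb}
$\dim Red(n)\geq\frac{63}{148}n^2-O(n)$.
\end{prop}

\begin{proof}
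Let $\Omega$ be the open set where the conclusions of Lemmas \ref{generic} and \ref{rigid} hold. They depend only on the $F_j$ and the lines $\C v_\alpha$, so $\Omega M=\Omega$. By \eqref{dimF}, it suffices to check the hypothesis of Lemma \ref{count} with $\delta=O(n)$.

Fix $\fa$ and a basis $A_1,\dots,A_k$ of its part of weight $10$. Let $g\in\Omega$ satisfy $\fa(g)=\fa$. Taking the weight $10$ component of $g^{-1}xg$ maps $K\cap\fc$ onto this part of $\fa$. An element of the kernel sends $F_1$ into $F_8$, so the map is an isomorphism by Lemma \ref{generic}(b). Let $x_i\in K\cap\fc$ correspond to $A_i$, and let $x_0$ be the identity. Let $u_j$, for $j\in B_1$, be the columns of $g$, and let $w_l$, for $l\in B_9$, be the rows of $g^{-1}$. These are bases of $K$, $F_1$ and $F_8^\perp$.

The number $\tau(x_i,u_j,w_l)$ is zero if $i=0$ or $j\leq3$, and otherwise it is the $(l,j)$ entry of $A_i$. So the tuple $((x_i),(u_j),(w_l))$ satisfies a system of polynomial equations that does not depend on $g$. The linearization of this system at the tuple is \eqref{terr}. By Lemma \ref{rigid}, the tuples that arise from our matrices $g$ form a set of dimension $O(n)$.

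It remains to recover $F(g)$ from the tuple. The tuple gives $K$, $F_1$, $F_8$ and $v_\alpha=u_\alpha$ directly. Lemma \ref{generic}(c) then gives $F_3$, $F_5$ and $F_7$ in turn. It also implies
$$F_{2\alpha}=F_{2\alpha-1}+K_\alpha v_\alpha,\qquad\text{where }K_\alpha=\{x\in K:xv_\alpha\in F_{2\alpha}\}.$$
Finally, $\sum_{i\geq0}t_ix_i$ lies in $K_\alpha$ exactly when column $\alpha$ of $\sum_{i\geq1}t_iA_i$ is zero. So the tuple determines $F_2$, $F_4$ and $F_6$ as well.
\end{proof}

\section{Unipotent Radicals of Stabilizers of Tensors}

Let $\C^n=\bigoplus_jW_j$, and let $L=\prod_jGL(W_j)$, with Lie algebra $\fl$. The unipotent radical of a subgroup of $L$ can have dimension close to $\frac12\dim L$. In this section we lower the factor $\frac12$ to $\frac25$ for the stabilizer of a tensor of order four.

We begin with endomorphisms. Let $V$ be a finite dimensional space with a nondegenerate symmetric form, and write $x^*$ for the adjoint of $x$. Let $\cA\subset\End(V)$ be a unital subalgebra closed under adjoints. Let $\cE$ be its commutant, $\cJ$ the Jacobson radical of $\cE$, and $\cJ^-=\{\xi\in\cJ:\xi^*=-\xi\}$.

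\begin{lem}\label{half}
If $u_1,\dots,u_r$ generate the $\cA$-module $V$, then $\dim\cJ^-\leq\frac12\sum_k\dim\cJ u_k+\frac12\dim V$.
\end{lem}

\begin{proof}
Put $V_l=\cA u_1+\dots+\cA u_l$, with $V_0=0$, and
$$\delta_{kl}=\dim(\cJ u_k\cap V_{l-1}^\perp)-\dim(\cJ u_k\cap V_l^\perp).$$
Then $\sum_l\delta_{kl}=\dim\cJ u_k$, and $\sum_k\delta_{kk}\leq\sum_k\dim V_k/V_{k-1}=\dim V$.

For $\xi\in\cJ^-$, the condition $\xi\cA u_k\perp\cA u_l$ is symmetric in $k$ and $l$, and is equivalent to $\xi u_k\perp\cA u_l$. Impose these conditions one at a time, for the pairs $k\leq l$ in lexicographic order. At the end only $\xi=0$ remains. On reaching $(k,l)$ we already have $\xi u_k\perp V_{l-1}$ and $\xi u_l\perp V_{k-1}$. So this step lowers the dimension by at most $\min(\delta_{kl},\delta_{lk})$. Summing gives $\dim\cJ^-\leq\frac12\sum_{k,l}\delta_{kl}+\frac12\sum_k\delta_{kk}$.
\end{proof}

\begin{lem}\label{radical}
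Suppose $\cA$ contains the projections of a decomposition $V=\bigoplus_jV^j$. Then
$$\dim\cJ^-\leq\tfrac15\textstyle\sum_j(\dim V^j)^2+\frac12\dim V.$$
\end{lem}

\begin{proof}
Write each projection as a sum of orthogonal primitive idempotents of $\cA$. For each simple $\cA$-module $S$, up to isomorphism, choose one of these idempotents $\epsilon_S$ with $\epsilon_SS\neq0$. For any module $Q$, the multiplicity of $S$ as a composition factor of $Q$ is $\dim\epsilon_SQ$. Let $\cR$ be the radical of $\cA$, and let $V'=(\cR V)^\perp$, which is the socle of $V$. Define $a_S,c_S,e_S$ by
$$a_S=\dim\epsilon_S\cR V,\qquad a_S+c_S=\dim\epsilon_S(\cR V+V'),\qquad e_S=\dim\epsilon_SV.$$
The three spaces here are nested and $\cE$-invariant. The spaces $\epsilon_SV$ are independent and each lies in some $V^j$, so $\sum_Se_S^2\leq\sum_j(\dim V^j)^2$.

We have $\cJ V'\subset\cR V$. Otherwise some $\xi\in\cJ$ embeds a simple submodule $S\subset V$ in the semisimple module $V/\cR V$. There is then an $\eta\in\cE$, factoring through $V/\cR V$, such that $\eta\xi$ is the identity on $S$. This is impossible, since $\eta\xi\in\cJ$ is nilpotent.

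Choose a basis of $\epsilon_SV/\epsilon_S\cR V$ in which $\cJ$ is strictly upper triangular, and whose first $c_S$ vectors come from $\epsilon_SV'$. Lift it to $\epsilon_SV$, taking the first $c_S$ lifts in $\epsilon_SV'$. The lifts $u$ satisfy
$$\sum_u\dim\cJ u\leq c_Sa_S+\sum_{i=a_S+c_S}^{e_S-1}i\leq\tfrac12\big(e_S^2-a_S^2-c_S^2\big).$$
By Nakayama's lemma, the lifts for all $S$ together generate $V$. So Lemma \ref{half} gives
\begin{equation}\label{Jbound}
\dim\cJ^-\leq\tfrac14\textstyle\sum_S\big(e_S^2-a_S^2-c_S^2\big)+\frac12\dim V.
\end{equation}

The adjoint makes the dual $S^*$ of a simple module into a simple module. Since $V/V'$ is dual to $\cR V$, it contains $S$ with multiplicity $a_{S^*}$. Hence $e_S\leq a_S+a_{S^*}+c_S$, and the Cauchy--Schwarz inequality gives
$$e_S^2\leq5\big(\tfrac12a_S^2+\tfrac12a_{S^*}^2+c_S^2\big).$$
Summing over $S$ shows that $\sum(a_S^2+c_S^2)\geq\frac15\sum e_S^2$. Substitute this in \eqref{Jbound}.
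\end{proof}

Now take $V=\C^n\oplus(\C^n)^*$, with the symmetric form given by evaluation, and put $t=\lfloor n^{2/3}\rfloor$. The next lemma lowers the order of a tensor. Its proof is the standard argument for generic initial subspaces.

\begin{lem}\label{contract}
Let $T:V\times\dots\times V\to\C^N$ be $k$-linear, with $k\geq3$. There are subspaces $Q_1,\dots,Q_k\subset V$ of dimension $t$ with the following property. Suppose $\xi\in\fl$, and $\xi\cdot T$ vanishes whenever, for some $i$, its $i$th argument lies in $Q_i$. Then $\xi\cdot T=0$.
\end{lem}

\begin{proof}
The subspace $\fl\cdot T\subset(V^*)^{\otimes k}\otimes\C^N$ has dimension at most $n^2$. By the Borel fixed point theorem, the closure of its $GL(V)^k$-orbit in the Grassmannian contains a Borel-fixed subspace. In a basis $z_1,\dots,z_{2n}$ of $V^*$, this subspace has the form
$$\textstyle\bigoplus z_{i_1}\otimes\dots\otimes z_{i_k}\otimes H_{i_1\dots i_k},$$
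where the subspaces $H_{i_1\dots i_k}\subset\C^N$ decrease in each index. Since $(t+1)^k>n^2$, they vanish when all indices exceed $t$. So projection to the coordinates with some index at most $t$ is injective on this subspace. Injectivity is an open condition, and therefore holds for some $GL(V)^k$-translate of $\fl\cdot T$. Translating back gives the $Q_i$.
\end{proof}

\begin{prop}\label{stab}
For any $y\in\End(\gl_n)$, the unipotent radical of the stabilizer $L_y$ has dimension at most $\frac25\dim L+14n^{5/3}+n$.
\end{prop}

\begin{proof}
View $y$ as a $4$-linear form on $V$. Apply Lemma \ref{contract} to it, and contract $y$ in the $i$th argument with each vector of a basis of $Q_i$. Apply the lemma again to the resulting $4t$ trilinear forms, taken together, and contract again. We obtain $7t$ vectors and a family of bilinear forms. An element of $\fl$ which kills the vectors kills $y$ if and only if it kills the bilinear forms. Let $\fs$ be the subalgebra of $\fl$ which kills both the vectors and the forms. It lies in the Lie algebra of $L_y$, with codimension at most $14nt$.

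An element of $\fl$ kills a vector $u$ exactly when it kills $u\otimes u$. Using the form on $V$, regard these tensors and the bilinear forms as endomorphisms of $V$. Let $\cA$ be generated by these endomorphisms, their adjoints, and the projections onto the $W_j$ and $W_j^*$. The skew-adjoint endomorphisms commuting with the projections are exactly the elements of $\fl$. So $\fs$ is the skew-adjoint part of the commutant $\cE$.

Let $\mathfrak n$ be the Lie algebra of the unipotent radical of $L_y$, and let $\xi\in\mathfrak n\cap\fs$. Then $\xi$ acts by zero on the composition factors of the $L_y$-module $V$, so $\tr(\xi\eta)=0$ for $\eta\in\fs$. The same holds for self-adjoint $\eta$, since $\xi$ is skew-adjoint. Thus $\xi$ lies in the kernel of the trace form of $\cE$, which is $\cJ$. Now Lemma \ref{radical} gives $\dim(\mathfrak n\cap\fs)\leq\frac25\dim L+n$.
\end{proof}

\section{The Upper Bound for $\dim Red(n)$}

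For a diagram $\lambda$ with $n-1$ positions, let $X_\lambda\subset X$ be the open set of subalgebras which map isomorphically to $\C^\lambda$.

\begin{lem}\label{chart}
Every nonempty closed $GL_n$-invariant set $Y\subset X$ contains some $\fa_\lambda$, and so meets $X_\lambda$.
\end{lem}

\begin{proof}
By the Borel fixed point theorem, some $\fa\in Y$ is normalized by the lower triangular group. It is spanned by diagonal and elementary matrices. If it contained a nonzero diagonal matrix $x$, it would contain some $E_{ij}$ with $[x,E_{ij}]\neq0$, which is impossible as $\fa$ is abelian. If it contained $E_{ij}$ with $i<j$, it would contain the diagonal matrix $[E_{ji},E_{ij}]$. So $\fa$ is spanned by matrices $E_{ij}$ with $i>j$, and invariance says that their positions form a diagram.
\end{proof}

Fix $\lambda$, and put $h=\sum_{(i,j)\in\lambda}(E_{jj}-E_{ii})$. The diagonal entries $h_1\geq\dots\geq h_n$ are the column heights of $\lambda$, then possibly some zeros, then the negatives of the row lengths. Let $L$ be the centralizer of $h$ in $GL_n$. Let $P=LU$ be the corresponding block upper triangular group, with unipotent radical $U$. Thus $\dim L+2\dim U=n^2$.

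\begin{lem}\label{levi}
$\dim L\geq\frac{11}{52}n^2-O(n^{3/2})$.
\end{lem}

\begin{proof}
Put $s=\lfloor\sqrt n\rfloor$. The diagram contains no square of side $s+1$, so no position of $\lambda$ has both indices in the range $s<i\leq n-s$. Let $w_j$ be the number of $i$ in this range with $h_i=j$. Then $\sum w_j=n-2s$ and $\sum|j|w_j\leq n$. Therefore
$$\sum_{|j|\leq3}(16-5|j|)w_j\geq\sum_j(16-5|j|)w_j\geq11n-32s.$$
Since $\sum_{|j|\leq3}(16-5|j|)^2=572$, the Cauchy--Schwarz inequality gives $\dim L\geq\sum w_j^2\geq(11n-32s)^2/572$ for $n\geq9$.
\end{proof}

The first half of the next proof is a case of the local structure theorem of Brion, Luna and Vust \cite{BLV}, argued as in Knop \cite{Knop}. The second half uses a slice in the manner of Luna \cite{Luna}, although our stabilizers need not be reductive.

\begin{prop}\label{slice}
Let $Y\subset X$ be closed, irreducible and $GL_n$-invariant, and suppose $Y$ meets $X_\lambda$. Then
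$$\mu(Y)\leq\dim U+\tfrac25\dim L+14n^{5/3}+n.$$
\end{prop}

\begin{proof}
The group $P$ normalizes the transpose $\fa_\lambda^t$. So it normalizes the orthogonal complement of $\fa_\lambda^t$ for the trace form, which consists of the matrices vanishing on $\lambda$. Identify $\fa\in X_\lambda$ with the projection $y$ of $\gl_n$ onto $\fa$ along that complement. This embeds $X_\lambda$, equivariantly for $P$, as a closed subvariety of $\End(\gl_n)$. Define
$$\psi(y)=\sum_{(i,j)\in\lambda}[E_{ji},y(E_{ij})].$$
The $E_{ji}$ and the $y(E_{ij})$ are dual bases of $\fa_\lambda^t$ and $\fa$, so $\psi$ is $P$-equivariant. For $\xi\in\mathrm{Lie}(P)$, the number $\tr(\xi\psi(y))$ is the trace of $\mathrm{ad}\,\xi$ on $\fa_\lambda^t$, which does not depend on $y$ and equals $\tr(\xi h)$. So $\psi$ takes values in $h+\mathrm{Lie}(U)$. The map $u\mapsto uhu^{-1}$ is an isomorphism from $U$ to this affine space. Hence
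$$X_\lambda\cong U\times Z,\qquad\text{where }Z=\psi^{-1}(h).$$
Here $Z$ is closed, irreducible and $L$-invariant, of dimension $\dim L+\dim U-n$, and its general point is a conjugate of $\fc$. Likewise $Y'=Y\cap Z$ is irreducible of dimension $\dim Y-\dim U$. Choose $y\in Y'$ with $\dim Ly$ maximal. The orbit $Py$ has dimension $\dim U+\dim Ly$, so
\begin{equation}\label{toL}
\mu(Y)\leq\dim Y'-\dim Ly.
\end{equation}

Let $R$ be a Levi subgroup of the identity component of $L_y$. Choose an $R$-invariant affine subspace $\Pi\subset\End(\gl_n)$ through $y$, complementary to the tangent space of $Ly$. There is an open neighborhood $\Pi^\circ$ of $y$ in $\Pi$ such that the action map $L\times\Pi^\circ\to\End(\gl_n)$ is smooth, of relative dimension $\dim L_y$. Let $A$ be an irreducible, locally closed, $L$-invariant subvariety of $\End(\gl_n)$. Its preimage is $L\times(\Pi^\circ\cap A)$. So every component of $\Pi^\circ\cap A$ has dimension $\dim A-\dim Ly$, and its $L$-translates are dense in $A$.

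First take $A=Ly'$, with $y'\in\Pi^\circ\cap Y'$. Since $\dim Ly'\leq\dim Ly$, the point $y'$ is isolated in $\Pi\cap Ly'$. The connected set $Ry'$ lies in this intersection, so $R$ fixes $y'$.

Now let $\Pi_Y$ be the closure of a component of $\Pi^\circ\cap Y'$, and let $\Pi_Z\supset\Pi_Y$ be the closure of a component of $\Pi^\circ\cap Z$. Then $\Pi_Z$ is a component of $\Pi\cap Z$, so it is affine and $R$-invariant. It contains a conjugate of $\fc$, whose stabilizer in $GL_n$ has dimension $n$. So a general $R$-orbit in $\Pi_Z$ has dimension at least $\dim R-n$. Since $R$ is reductive, the quotient map $\Pi_Z\to\Pi_Z/\!/R$ separates fixed points, and so it is injective on $\Pi_Y$. Therefore
\begin{align*}
\dim Y'-\dim Ly=\dim\Pi_Y&\leq\dim\Pi_Z-\dim R+n\\
&=\dim Z-\dim Ly-\dim R+n\\
&=\dim U+\dim L_y-\dim R.
\end{align*}
Combine this with \eqref{toL} and Proposition \ref{stab}.
\end{proof}

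\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is Proposition \ref{lb}. Given $Y$ as in \eqref{realcx}, choose $\lambda$ by Lemma \ref{chart}. Proposition \ref{slice} and Lemma \ref{levi} give
$$\mu(Y)\leq\frac{n^2}{2}-\frac{\dim L}{10}+O(n^{5/3})\leq\Big(\frac12-\frac{11}{520}\Big)n^2+O(n^{5/3}),$$
which is the upper bound.
\end{proof}

\section{The Covering Dimension of $Red(n)$}\label{seccov}

We finish by explaining why covering dimension does not count parameters here. A space has covering dimension at most $d$ when every open cover has an open refinement in which each point lies in at most $d+1$ sets. Let $p(k)$ be the number of partitions of $k$.

\begin{prop}
For $n\geq2$, the space $Red(n)$ with the quotient topology has covering dimension $p(n-1)-1$.
\end{prop}

\begin{proof}
There are $p(n-1)$ diagrams $\lambda$ with $n-1$ positions. Given one, put $\omega_j=-2n-\lambda_j$ when $\lambda_j>0$, put $\omega_{n+1-i}=2n-i$ for $1\leq i\leq\lambda_1$, and let the other weights be zero. The positions of weight at least $4n$ are exactly those of $\lambda$. So $D_t\fa D_t^{-1}\to\fa_\lambda$ for every $\fa\in X_\lambda$.

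Real matrices are Zariski dense in $GL_n$. Hence Lemma \ref{diagram} shows that every $\fa_\lambda$ lies in $\widehat{Red}(n)$. Likewise Lemma \ref{chart}, applied to a complex orbit closure, shows that every real conjugacy class meets some $X_\lambda$, and so has $\fa_\lambda$ in its closure. The class $[\fa_\lambda]$ is compact, since $\fa_\lambda$ is normalized by the lower triangular group. These classes are distinct, since a projective $GL_n$-orbit has only one point fixed by that group.

Thus $Red(n)$ has $p(n-1)$ closed points $[\fa_\lambda]$, and any open set containing all of them is the whole space. So every open cover has a subcover with at most $p(n-1)$ members. Conversely, for each closed point take the complement of the other closed points. Any open refinement of this cover has at least $p(n-1)$ distinct nonempty members, and all of them contain the dense point $[C]$.
\end{proof}

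A gap remains in Theorem \ref{main}. Does $\dim Red(n)/n^2$ converge? Is the family of Section \ref{seclower} asymptotically the largest, so that the limit is $\frac{63}{148}$? Can the largest families always be reached by conjugating along a one parameter diagonal subgroup, as in Definition \ref{defa}?

\begin{thebibliography}{99}

\bibitem{Akhiezer} D. N. Akhiezer, \emph{On the modality and complexity of actions of reductive groups}, Russian Math. Surveys 43:2 (1988), 157--158.

\bibitem{BLV} M. Brion, D. Luna and Th. Vust, \emph{Espaces homog\`enes sph\'eriques}, Invent. Math. 84 (1986), 617--632.

\bibitem{CLV} C. Ciobotaru, A. Leitner and A. Valette, \emph{Chabauty limits of subgroups of $SL(n,\mathbb Q_p)$}, arXiv:1711.04864.

\bibitem{Haettel} T. Haettel, \emph{Compactification de Chabauty de l'espace des sous-groupes de Cartan de $SL_n(\R)$}, arXiv:1201.4274.

\bibitem{IM} A. Iliev and L. Manivel, \emph{Varieties of reductions for $\gl_n$}, arXiv:math/0501329.

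\bibitem{JJ} J. Jagie{\l}{\l}a and J. Jelisiejew, \emph{Classification and degenerations of small minimal border rank tensors via modules}, arXiv:2409.06025.

\bibitem{Knop} F. Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. 116 (1994), 309--328.

\bibitem{LM} J. M. Landsberg and M. Micha{\l}ek, \emph{Abelian tensors}, arXiv:1504.03732.

\bibitem{Leitner} A. Leitner, \emph{Limits under conjugacy of the diagonal subgroup in $SL_n(\R)$}, Proc. Amer. Math. Soc. 144 (2016); arXiv:1412.5523.

\bibitem{Luna} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973), 81--105.

\bibitem{Saito} M. Saito, \emph{Limits of Jordan Lie subalgebras}, arXiv:1508.04508.

\bibitem{Vinberg} \`E. B. Vinberg, \emph{Complexity of action of reductive groups}, Funct. Anal. Appl. 20 (1986), 1--11.

\end{thebibliography}

\end{document}
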